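# Exact surrogate data for every stationary Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surrogate tests of the linear Gaussian hypothesis have only approximately correct confidence levels, and the error depends on the unknown spectrum and on the statistic. We give an algorithm with no such error. It flips at random the zeros of a temporal shift filter, and compares the resulting surrogates with a shortened, exponentially slightly filtered copy of the data. These series are exactly exchangeable for every stationary Gaussian process and every record length, so the rank test is exact for every statistic. With one fixed statistic, the test detects every ergodic non-Gaussian process with finite variance and no spectral lines. Against weak nonlinearities, it attains the largest limiting power available to any asymptotically valid test.

## 1. Introduction

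### 1.1 Overview

Before an irregular record is given a nonlinear explanation, it is customary to ask whether linear Gaussian noise could have produced it. The surrogate data method answers by ranking a statistic of the record among its values on artificial records [2, 3]. Luo, Nakamura and Small [1] review the available algorithms and end with the challenge of obtaining exact confidence levels for composite hypotheses. We meet that challenge for the hypothesis of an arbitrary stationary Gaussian process.

Phase randomization is exact for circular Gaussian processes. For ordinary stationary processes, its justification is asymptotic and requires conditions on the spectrum and the statistic [4]. The mismatch between the ends of the record causes level errors [5], which end matching and simulated annealing reduce [6]. The temporal shift surrogates $\alpha x_t+\beta x_{t+\tau}$ of [1] have no wraparound artifact, but they multiply the spectrum by $|\alpha+\beta e^{i\tau\omega}|^2$. The pivotal approach of [7] concerns one family of signed-rank statistics.

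Exact surrogates for arbitrary statistics can be obtained by conditioning on a sufficient statistic, as Moore and Altmann [8] recently did for families of i.i.d. laws. When this conditioning is degenerate, Barber and Janson [9] obtain approximate exchangeability in parametric models. The consistent Gaussianity test of [10] has an asymptotic level. To our knowledge, no earlier method gives exact surrogates, beyond time reversal, for all stationary Gaussian processes.

Our main result, Theorem 1, provides such surrogates. It combines two classical ideas. Reflecting a zero of a filter in the unit circle preserves its gain [11]. A backward step followed by independent forward steps produces exchangeable samples, as shown by Besag and Clifford [12]. Exactness alone is also achieved by a powerless test, so Theorems 2 and 3 establish consistency and optimal local power.

### 1.2 Monte Carlo hypothesis test

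Let $s^0$ be the series representing the data, and let $s^1,\dots,s^K$ be surrogates. Order the values $T(s^0),\dots,T(s^K)$ of a statistic from largest to smallest, breaking ties at random, and put

$$p=\frac{\text{rank of }T(s^0)}{K+1}.$$

We call the surrogates *exact* if $(s^0,\dots,s^K)$ is exchangeable under every null process. Then $p$ is pivotal and uniform on $\{1,\dots,K+1\}/(K+1)$, whatever $T$ is.

A *filter* is a finitely supported real sequence $a$, acting by $(ax)_t=\sum_j a_jx_{t+j}$. We identify it with its transfer function $a(\omega)=\sum_j a_je^{ij\omega}$, so that $\bar a$ is the filter reversed in time. A function is *Hermitian* if $a(-\omega)=\overline{a(\omega)}$. The spectral measure $F$ of a process is normalized so that its autocovariance is $\gamma(k)=\int e^{ik\omega}dF$.

### 1.3 The limit of constrained realizations

The usual choice for $s^0$ is the whole raw record. A sufficiency calculation shows that this choice must be given up.

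**Proposition 1.** *Suppose a randomized algorithm produces $s\in\mathbb R^N$ from $x\in\mathbb R^N$, and $(x,s)$ is exchangeable under every stationary Gaussian law. Then, under every nonsingular such law, $s$ is almost surely $x$ or its time reversal.*

*Proof.* Let $\mathsf M$ be the law of $(x,s)$ for standard white noise. If another null law has density $\Lambda$ relative to white noise, its joint law is $\Lambda(x)\mathsf M(dx,ds)$. Both joint laws are symmetric, so $\Lambda(x)=\Lambda(s)$ almost surely. We use countably many choices of $\Lambda$.

A shift of the mean gives $\sum s_t=\sum x_t$. Next, measure $t$ from the centre of the record, and put $c=(\cos\omega t)_t$ and $d=(\sin\omega t)_t$. These vectors are orthogonal, and $I+\lambda(cc^\top+dd^\top)$ is a stationary covariance matrix with

$$2\log\Lambda(x)=\text{const}+\frac{\lambda\langle x,c\rangle^2}{1+\lambda|c|^2}+\frac{\lambda\langle x,d\rangle^2}{1+\lambda|d|^2}.$$

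For small $\omega$ we have $|c|\ne|d|$. Taking $\lambda=1,2$ then gives $\langle s,c\rangle^2=\langle x,c\rangle^2$ and $\langle s,d\rangle^2=\langle x,d\rangle^2$. These identities hold for all small rational $\omega$. By analyticity, the even parts of $s$ and $x$ agree up to sign, and so do the odd parts. The even parts have the same sign because $\sum s_t=\sum x_t\neq0$ almost surely. ∎

Every positive definite Toeplitz matrix is the covariance matrix of an autoregression. The same obstruction therefore applies to Gaussian ARMA models of unknown order.

## 2. Exact surrogate test for detection of nonlinearity

### 2.1 Null hypothesis

The record $x_1,\dots,x_N$ comes from a stationary Gaussian process with unknown mean and unknown spectral measure. Long memory, spectral lines and singular covariances are allowed. This contains hypothesis NH1 of [1] in its usual reading, with Gaussian innovations.

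### 2.2 The zero-flip algorithm

Choose $0<\rho<1$ and a positive even shift $\tau<N/2$. Put

$$M=\tau/2,\qquad r=\rho^\tau,\qquad \theta_k=(2k-1)\pi/\tau\quad(1\le k\le M).$$

The temporal shift polynomial factors as

$$1+rz^\tau=\prod_{k=1}^M(1-2\rho\cos\theta_k\,z+\rho^2z^2).$$

To each factor corresponds a three-tap filter

$$q_\theta(\omega)=e^{i\omega}-2\rho\cos\theta+\rho^2e^{-i\omega}
=e^{i\omega}(1-\rho e^{i(\theta-\omega)})(1-\rho e^{-i(\theta+\omega)}).$$

Expanding the logarithm shows that its phase is

$$\varphi_\theta(\omega)=\omega+2\sum_{l\ge1}\frac{\rho^l}{l}\cos l\theta\,\sin l\omega. \tag{1}$$

For $\varepsilon\in\{\pm1\}^M$, let $B_\varepsilon$ be the product of the filters $q_{\theta_k}$ with $\varepsilon_k=1$ and the reversed filters $\bar q_{\theta_k}$ with $\varepsilon_k=-1$. It is supported on $[-M,M]$, and

$$B_\varepsilon(\omega)=|1+re^{i\tau\omega}|\,e^{i\Theta_\varepsilon(\omega)},\qquad
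\Theta_\varepsilon=\sum_{k=1}^M\varepsilon_k\varphi_{\theta_k}. \tag{2}$$

All $2^M$ filters have exactly the same gain, and $B_\varepsilon(0)=1+r$.

The procedure is as follows.

1. Draw independent uniform sign vectors $\varepsilon^0,\dots,\varepsilon^K$, independently of the data.
2. Compute $v_t=(\bar B_{\varepsilon^0}x)_t$ for $M<t\le N-M$.
3. For $j=0,\dots,K$, compute $s^j_t=(B_{\varepsilon^j}v)_t$ for $\tau<t\le N-\tau$.

For $j=0$ the phases cancel, leaving

$$s^0_t=(1+r^2)x_t+r(x_{t-\tau}+x_{t+\tau}). \tag{3}$$

Thus $s^0$ is the trimmed record, up to an error of at most $3\rho^\tau\max_t|x_t|$. For example, $\rho=0.9$ and $\tau=400$ give $r<10^{-18}$.

Equivalently, multiply the discrete Fourier transform of $x$ by

$$(1+r^2+2r\cos\tau\omega)H_j(\omega),\qquad H_j=e^{i(\Theta_{\varepsilon^j}-\Theta_{\varepsilon^0})}, \tag{4}$$

invert the transform, and discard $\tau$ points at each end. Since (4) is a filter supported on $[-\tau,\tau]$, the retained points contain no wraparound contribution.

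### 2.3 Discriminating criterion

**Theorem 1.** *For every stationary Gaussian process and all admissible $N,\tau,\rho,K$, the series $s^0,\dots,s^K$ are conditionally i.i.d. given $v$. Consequently, for every measurable statistic $T$,*

$$\Pr\Big(p\le\frac{k}{K+1}\Big)=\frac{k}{K+1},\qquad k=1,\dots,K+1.$$

*Proof.* Let the process have mean $\mu$ and spectral measure $F$. Given all the signs, $v$ is Gaussian. By (2), its mean is $(1+r)\mu$ and its covariance is

$$\operatorname{Cov}(v_t,v_{t'})=\int e^{i(t-t')\omega}\,|1+re^{i\tau\omega}|^2\,dF(\omega).$$

Neither depends on the signs. Hence $v$ is independent of $(\varepsilon^0,\dots,\varepsilon^K)$, although $\varepsilon^0$ was used to compute it. Given $v$, the sign vectors are therefore i.i.d. Each $s^j$ is the same function of $(v,\varepsilon^j)$, which proves the claim. ∎

The theorem covers the correlation dimension, Lyapunov exponent estimates and any other statistic, without knowledge of their distributions. The same proof applies to multivariate Gaussian series if all channels use the same signs. Polynomial trends of known degree and periodic components of known integer period can first be removed by differencing.

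## 3. Surrogate test for detection of non-Gaussian dynamics

From now on $\rho$ is fixed, $N\to\infty$, $\tau\to\infty$ and $\tau=o(N)$.

### 3.1 Test statistic

Time reversal is a familiar probe of Gaussianity [13]. We use a stronger probe, which reverses only one factor of a filter.

For a series $u$ of length $m$, let $\chi_u(a)$ be the average of $e^{i(au)_t}$ over the times at which $a$ fits inside the series. Set it to zero if there are no such times. Enumerate all pairs $(c_l,e_l)$ of filters with rational coefficients, and define

$$T_*(u)=\sum_{l=1}^m2^{-l}\,\big|\chi_u(c_le_l)-\chi_u(c_l\bar e_l)\big|.$$

**Theorem 2.** *Let the data come from a stationary ergodic non-Gaussian process $X$ with finite variance and an atomless spectral measure. With the statistic $T_*$ and any $K=K_N\ge1$,*

$$p-\frac1{K+1}\longrightarrow0\quad\text{in probability}.$$

For fixed $K$, the data therefore rank first with probability tending to one. No mixing rate or higher moment is required.

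Adding a constant to the data does not change any $T_*(s^j)$, so we take $X$ centred. The proof needs two lemmas and the following notation. Split $(0,\pi)$ into consecutive intervals $I_1,\dots,I_L$ of equal length. For $U\in\mathbb R^L$, let $G_U$ equal $e^{iU_b}$ on $I_b$, $e^{-iU_b}$ on $-I_b$, and $1$ at $0$ and $\pi$. A *random* $U$ has independent uniform coordinates on $[0,2\pi)$.

### 3.2 Partial time reversal

**Lemma 1.** *Let $X$ be centred, stationary and ergodic, with finite variance and atomless $F$. If $Ee^{i(ceX)_0}=Ee^{i(c\bar eX)_0}$ for all rational filters $c,e$, then $X$ is Gaussian.*

*Proof.* Write $X_t=\int e^{it\omega}dZ$ and $X(a)=\int a\,dZ$. By continuity, the hypothesis holds for all real filters.

Let $a$ be bounded, Hermitian and continuous off a finite set, and put $V=G_{-U/2}$ for a fixed $U$. Take $c$ and $e$ to be Fejér means of $a\bar V$ and $V$. Then $ce\to a$ and $c\bar e\to aG_U$, boundedly and $F$-almost everywhere. Hence $Ee^{iX(a)}=Ee^{iX(aG_U)}$.

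Apply this identity to $a$ multiplied by arbitrary filters. It shows that the two processes

$$Y_t=\sum_b2\operatorname{Re}W_b(t),\qquad
Y'_t=\sum_b2\operatorname{Re}\big(e^{iU_b}W_b(t)\big),\qquad
W_b(t)=\int_{I_b}ae^{it\omega}dZ,$$

have the same law. This remains true for random $U$ independent of $X$.

Put $\sigma^2=\int|a|^2dF$. Averaging over $U$, and using Jensen's inequality and then the ergodic theorem, gives

$$E\Big|\frac2n\sum_{t=1}^n\sum_b|W_b(t)|^2-\sigma^2\Big|
\le E\Big|\frac1n\sum_{t=1}^nY_t^2-\sigma^2\Big|\longrightarrow0\quad(n\to\infty).$$

The right side does not depend on $L$. For $\omega_b\in I_b$ we have

$$\sum_bE|W_b(t)-e^{it\omega_b}W_b(0)|^2\le(\pi t/L)^2\sigma^2/2.$$

By Cauchy–Schwarz, $\sum_bE\big||W_b(t)|^2-|W_b(0)|^2\big|\le\pi t\sigma^2/L$. Letting $L\to\infty$ and then $n\to\infty$, we obtain

$$\sum_b|W_b(0)|^2\longrightarrow\sigma^2/2\quad\text{in }L^1. \tag{5}$$

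Let $L$ run through powers of two. Apply (5) to the restriction of $a$ to each $I\cup(-I)$, where $I$ belongs to a fixed dyadic partition. It follows that $\max_b|W_b(0)|^2$ is asymptotically at most $\max_I\int_I|a|^2dF$ in probability. This bound is arbitrarily small because $F$ has no atoms.

Finally, the Bessel function satisfies $J_0(2y)=1-y^2+O(y^4)$, so

$$Ee^{iX(a)}=E\prod_bJ_0(2|W_b(0)|)\longrightarrow e^{-\sigma^2/2}.$$

This holds for every filter $a$, so $X$ is Gaussian. ∎

### 3.3 The random phases

Let $\mathbb U$ be the group of continuous Hermitian functions of modulus one, with the supremum distance. For $G\in\mathbb U$ and uniform $\varepsilon$, put

$$\delta_\tau(G)=\sup_\Psi\big|E\Psi(Ge^{i\Theta_\varepsilon})-E\Psi(e^{i\Theta_\varepsilon})\big|,$$

where $\Psi:\mathbb U\to[-1,1]$ ranges over the 1-Lipschitz functions.

**Lemma 2.** *For every real odd trigonometric polynomial $g$, we have $\delta_\tau(e^{ig})\to0$.*

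*Proof.* Multiplication in $\mathbb U$ is isometric. Hence $\Gamma=\{G:\delta_\tau(G)\to0\}$ is a closed subgroup.

Fix $\theta\in(0,\pi)$, and consider the $n=\lfloor\sqrt M\rfloor$ indices whose angles $\theta_k$ are nearest to $\theta$. Form $\varepsilon'$ by changing a uniformly chosen minus sign among these indices to plus, if there is one. Given the number of plus signs on these indices, both $\varepsilon$ and $\varepsilon'$ are uniform. A $\mathrm{Bin}(n,1/2)$ variable and its shift by one have total variation distance $O(n^{-1/2})$. So do $\varepsilon$ and $\varepsilon'$.

Outside an event of probability $2^{-n}$, we have $\Theta_{\varepsilon'}-\Theta_\varepsilon=2\varphi_\theta+o(1)$ uniformly in $\omega$. Thus $e^{2i\varphi_\theta}\in\Gamma$.

For real $\lambda$, the functions $\exp\{2ik(\varphi_{\theta+\lambda/(2k)}-\varphi_\theta)\}$ lie in $\Gamma$ for large integers $k$, and converge uniformly to $\exp(i\lambda\,\partial_\theta\varphi_\theta)$. Therefore $\Gamma$ contains $e^{ig}$ for every $g$ in the closed real span of the functions $\partial_\theta\varphi_\theta$. By (1),

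$$\int_0^\pi\sin l\theta\;\partial_\theta\varphi_\theta(\omega)\,d\theta=-\pi\rho^l\sin l\omega,$$

so this span contains every $\sin l\omega$. ∎

### 3.4 Proof of Theorem 2

By (3), the ergodic theorem and Lemma 1, $T_*(s^0)$ converges in probability to a strictly positive constant. Also,

$$0\le E\Big(p-\frac1{K+1}\Big)\le\Pr\big(T_*(s^1)\ge T_*(s^0)\big).$$

It therefore suffices to prove that $\chi_{s^1}(a)-\chi_{s^1}(a')\to0$ in probability for each fixed pair $a=ce$, $a'=c\bar e$. We may assume $e\ne0$. The argument uses concentration on a group of phase functions, an idea familiar from the theory of Lévy groups [14].

**Reduction to the circle.** Regard $x$ as periodic with period $N$. Let $F_N$ give mass $N^{-2}|\sum_tx_te^{-it\omega}|^2$ to each Fourier frequency $\omega$. Its Fourier coefficients are the circular sample autocovariances, so $F_N\to F$ weakly, almost surely. Fix such a realization. All remaining expectations are over signs and phases.

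For a Hermitian multiplier $A$, acting circularly, put $\chi(A)=N^{-1}\sum_te^{i(Ax)_t}$. Parseval's identity gives

$$|\chi(A)-\chi(A')|\le\|A-A'\|_{L^2(F_N)}. \tag{6}$$

By (4) and (6), $\chi_{s^1}(a)=\chi(aH_1)+o(1)$, and likewise for $a'$. Define $D(H)=|\chi(aH)-\chi(a'H)|$. We must show that $ED(H_1)\to0$.

**Inserting band phases.** By (6), $D$ has Lipschitz constant $2\|a\|_\infty$ in $L^2(F_N)$. Lemma 2, applied conditionally on $\varepsilon^0$, gives $ED(e^{ig}H_1)-ED(H_1)\to0$ for every real odd trigonometric polynomial $g$.

For fixed $U$, the function $G_U$ is an $L^2(F)$ limit of such functions $e^{ig}$, by Fejér approximation of its phase. Moreover, $\|G_U-e^{ig}\|_{L^2(F_N)}\to\|G_U-e^{ig}\|_{L^2(F)}$, because $F$ has no atoms. Thus the same conclusion holds with $G_U$ in place of $e^{ig}$. By bounded convergence, for fixed $L$ and random $U$,

$$ED(H_1)=ED(G_UH_1)+o(1). \tag{7}$$

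**Concentration.** Fix $H\in\mathbb U$, and put $y=aG_UHx$. The vectors $\partial y/\partial U_b$ have disjoint Fourier supports and are therefore orthogonal. In the inner product normalized by $1/N$, their squared norms are $2\int_{I_b}|a|^2dF_N$, while $(e^{iy_t})_t$ has norm one. The Poincaré inequality on the torus, followed by Bessel's inequality, yields

$$\operatorname{Var}_U\chi(aG_UH)\le
\sum_bE_U\Big|\frac1N\sum_te^{iy_t}\frac{\partial y_t}{\partial U_b}\Big|^2
\le2\|a\|_\infty^2\max_bF_N(I_b). \tag{8}$$

Choose $u\in\mathbb R^L$ so that, on each $I_b$, $G_u$ equals a value taken there by $\bar e/e$. Then $\eta_L=\|a'-aG_u\|_{L^2(F)}\to0$ as $L\to\infty$.

Since $G_uG_U$ and $G_U$ have the same law, so do $\chi(aG_uG_UH)$ and $\chi(aG_UH)$. By (8), their expected distance is at most twice the square root of the bound in (8). Combining this with (6) and (7),

$$\limsup_NED(H_1)\le\eta_L+2\|a\|_\infty\big(2\max_bF(I_b)\big)^{1/2}.$$

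The right side tends to zero as $L\to\infty$. ∎

### 3.5 Spectral lines

No exact test can extend Theorem 2 to all ergodic alternatives. Consider Gaussian white noise plus $A\cos(\omega_0t+U)$, with $U$ independent and uniform. For $A>0$ and irrational $\omega_0/\pi$, this process is ergodic and non-Gaussian.

Suppose a test rejects with probability exactly $\alpha$ under every null process. Its rejection probability $\beta(A)$ for the process above is bounded and continuous in $A$. A Rayleigh-distributed amplitude makes the process stationary Gaussian, so

$$\int_0^\infty\beta(A)\,2\lambda Ae^{-\lambda A^2}dA=\alpha\qquad\text{for all }\lambda>0.$$

Uniqueness of Laplace transforms forces $\beta\equiv\alpha$.

## 4. Surrogate test for detection of weak nonlinearity

### 4.1 Local alternatives and test statistic

Let $P_N$ be the law of $N$ observations of a centred stationary Gaussian process $X$. Assume that $\sum_k|\gamma(k)|<\infty$ and that $f(\omega)=\sum_k\gamma(k)e^{-ik\omega}$ is strictly positive. Fix a window length $w$, and write $X_{[t]}=(X_t,\dots,X_{t+w-1})$.

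Let $\psi,\zeta:\mathbb R^w\to\mathbb R$ be functions $g$ satisfying

$$|g(y)-g(y')|\le C|y-y'|(1+|y|+|y'|)^C,$$

with $E\zeta(X_{[0]})=0$. Denote by $\psi_d,\zeta_d$ their components in the Wiener chaos of order $d$. These are linear combinations of Wick products of $d$ variables from the window. Define

$$\langle\psi,\zeta\rangle_d=\sum_{t\in\mathbb Z}\operatorname{Cov}\big(\psi_d(X_{[0]}),\zeta_d(X_{[t]})\big),\qquad
\langle\psi,\zeta\rangle_*=\sum_{d\ge3}\langle\psi,\zeta\rangle_d,$$

and let $\|\cdot\|_*$ be the associated seminorm.

Consider alternatives $Q_N\ll P_N$ such that, under $P_N$,

$$\log\frac{dQ_N}{dP_N}=\Delta_N-\frac12\sum_{d\ge1}\langle\zeta,\zeta\rangle_d+o_P(1),\qquad
\Delta_N=N^{-1/2}\sum_t\zeta(X_{[t]}). \tag{9}$$

We use the statistic $T(u)=\sum_t\psi(u_{[t]})$. Write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 3.** *Assume also that $\tau/\log N\to\infty$ and $K\to\infty$, and fix $0<\alpha<1$.*

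*(a) If $\|\psi\|_*>0$, the zero-flip test satisfies*

$$Q_N(p\le\alpha)\longrightarrow\Phi(\delta-z_\alpha),\qquad \delta=\langle\psi,\zeta\rangle_*/\|\psi\|_*.$$

*(b) Suppose a test has limiting size at most $\alpha$ along every sequence of stationary Gaussian laws contiguous to $P_N$. Then its limiting power against $Q_N$ is at most $\Phi(\|\zeta\|_*-z_\alpha)$.*

*In particular, when $\|\zeta\|_*>0$, the exact test with $\psi=\zeta$ attains this bound.*

For example, take

$$X_t=\beta X_{t-1}+N^{-1/2}h(X_{t-1})+\xi_t,$$

with $|\beta|<1$, Lipschitz $h$, standard normal innovations and $X_1\sim N(0,(1-\beta^2)^{-1})$. Then (9) holds with $\zeta(y_1,y_2)=h(y_1)(y_2-\beta y_1)$. Here $\|\zeta\|_*^2$ is the mean squared error of the best affine approximation to $h(X_1)$.

We use two published facts, together with Le Cam's lemmas [17, Chapter 6].

- **(A)** Under the assumptions on $X$, every square-integrable $g$ satisfies $\sum_t|\operatorname{Cov}(g(X_{[0]}),g(X_{[t]}))|\le C\operatorname{Var}g(X_{[0]})$, with $C$ independent of $g$. Its centred sums, divided by $\sqrt N$, are asymptotically normal, with variance equal to the sum of these covariances [15, Lemma 1 and Theorem 4].
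- **(B)** Suppose each coordinate of a sequence of random vectors lies in a fixed Wiener chaos and is asymptotically normal. If the covariance matrices converge, then the vectors are jointly asymptotically normal [16].

### 4.2 Power of the zero-flip test

We prove (a), working first under the null. Let $\tilde s^j$ be the two-sided process $X$ passed through the multiplier $H_j$. Then $\tilde s^0=X$. Given the signs, each $\tilde s^j$ has the law of $X$. By (4) and the condition on $\psi$,

$$E|T(s^j)-T(\tilde s^j)|=O(N\rho^\tau)\to0,$$

where both sums use the same $m=N-2\tau-w+1$ windows. By (A), restricting $\Delta_N$ to these windows changes it by $o_P(1)$.

Fix $d$, and condition on the signs. Wick's formula gives

$$\frac1m\operatorname{Cov}\Big(\sum_t\psi_d(\tilde s^i_{[t]}),\sum_t\zeta_d(\tilde s^j_{[t]})\Big)
=\int\kappa(\boldsymbol\omega)\prod_{a=1}^dH(\omega_a)\;\mathcal F_m\Big(\sum_a\omega_a\Big)\,d\boldsymbol\omega. \tag{10}$$

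Here $H=H_i\bar H_j$, and $\mathcal F_m$ is the Fejér kernel of total mass one. The function $\kappa$ is a trigonometric polynomial times $\prod_af(\omega_a)$. It is continuous and does not depend on $N$ or the signs. The same formula holds with $\psi$ in place of $\zeta$.

By (1), $\|H'\|_\infty=O(\tau)=o(m)$. The kernel $\mathcal F_m$ has mass $O(1/A)$ outside $[-A/m,A/m]$. Hence, uniformly in the signs, (10) equals

$$\int_{\omega_1+\dots+\omega_d=0}\kappa(\boldsymbol\omega)\prod_aH(\omega_a)+o(1), \tag{11}$$

where the integral is over $\omega_1,\dots,\omega_{d-1}$, and is an evaluation at zero if $d=1$.

The product in (11) equals one if $i=j$. It also equals one for $d=1,2$, because $H(0)=1$ and $H(\omega)H(-\omega)=1$. In these cases the limit is $\langle\psi,\zeta\rangle_d$.

Suppose now that $d\ge3$ and $i\ne j$. Independence of the signs gives

$$E\prod_aH(\omega_a)\overline{H(\omega'_a)}=\prod_{k=1}^M\cos^2h(\theta_k),\qquad
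h(\theta)=\sum_a\big(\varphi_\theta(\omega_a)-\varphi_\theta(\omega'_a)\big).$$

By (1), the coefficient of $\cos\theta$ in $h$ is $2\rho\sum_a(\sin\omega_a-\sin\omega'_a)$. For $d\ge3$, the analytic function $\sum_a\sin\omega_a$ is nonconstant on $\sum_a\omega_a=0$. This coefficient is therefore nonzero for almost every pair $(\boldsymbol\omega,\boldsymbol\omega')$.

For such a pair, $h$ is continuous and nonconstant. Thus $|\cos h|$ is bounded away from one on an interval containing a positive fraction of the $\theta_k$, and the product tends to zero. By dominated convergence, (11) tends to zero in mean square over the signs.

Each individual chaos sum has a law that does not depend on the signs, and is asymptotically normal by (A). Apply (B) along subsequences on which the conditional covariances converge almost surely. The variance bound in (A) then allows us to sum over $d$. For each fixed $J$, we obtain the joint convergence

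$$\left(\Big(\frac{T(s^j)-T(s^0)}{\sqrt N\,\|\psi\|_*}\Big)_{j=1}^J,\ \Delta_N\right)
\Longrightarrow\big((Z_j-Z_0)_{j=1}^J,\ \Delta\big).$$

The variables $Z_0,\dots,Z_J,\Delta$ are jointly normal, and the $Z_j$ are independent standard normals. Moreover, $\operatorname{Cov}(\Delta,Z_0)=\delta$ and $\operatorname{Cov}(\Delta,Z_j)=0$ for $j\ge1$. By Le Cam's third lemma, the limiting differences under $Q_N$ are $Z_j-Z_0-\delta$.

Given $(x,\varepsilon^0)$, the surrogates $s^1,s^2,\dots$ are i.i.d. Put

$$\pi_N=Q_N\big(T(s^1)\ge T(s^0)\mid x,\varepsilon^0\big).$$

Its $J$-th moment is the probability that $T(s^j)\ge T(s^0)$ for all $j\le J$. This converges to $E[1-\Phi(Z_0+\delta)]^J$. Hence $\pi_N\Rightarrow1-\Phi(Z_0+\delta)$.

Ties have vanishing probability and $K\to\infty$, so $p-\pi_N\to0$ in probability. Therefore $Q_N(p\le\alpha)\to\Pr(Z_0+\delta\ge z_\alpha)$, which proves (a). ∎

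### 4.3 The bound for all tests

To prove (b), we construct a Gaussian null sequence that absorbs the first two chaos components of the score.

Let $\mathsf T(g)$ be the $N\times N$ Toeplitz matrix with symbol $g$, and put $\Sigma=\mathsf T(f)$. The eigenvalues of $\Sigma$ are bounded away from zero and infinity. There are a constant $\beta$ and a real even trigonometric polynomial $c$ such that the part of $\Delta_N$ of orders one and two is

$$\Delta_N^{\le2}=N^{-1/2}\Big(\beta\sum_tX_t+\tfrac12\big[X^\top\mathsf T(c)X-E\,X^\top\mathsf T(c)X\big]\Big)+o_{L^2}(1).$$

Let $P'_N$ be the stationary Gaussian law with mean $\beta f(0)/\sqrt N$ and spectral density $f+f^2c/\sqrt N$. This density is positive for large $N$. Put

$$Y=\Sigma^{-1/2}X,\qquad
\nu=\frac{\beta f(0)}{\sqrt N}\Sigma^{-1/2}\mathbf 1,\qquad
R=\frac1{\sqrt N}\Sigma^{-1/2}\mathsf T(f^2c)\Sigma^{-1/2}.$$

Then $|\nu|=O(1)$, the operator norm of $R$ is $O(N^{-1/2})$, and its Frobenius norm is $O(1)$. Expanding the Gaussian density gives

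$$\log\frac{dP'_N}{dP_N}=\ell_N-\tfrac12\operatorname{Var}\ell_N+o_P(1),\qquad
\ell_N=\nu^\top Y+\tfrac12(Y^\top RY-\operatorname{tr}R).$$

Summability of $\gamma$ implies $|\Sigma\mathbf 1-f(0)\mathbf 1|=o(\sqrt N)$. For symbols with absolutely summable coefficients, $\|\mathsf T(g)\mathsf T(g')-\mathsf T(gg')\|_{\rm F}=o(\sqrt N)$ [18]. Thus $\|\mathsf T(f^2c)-\Sigma\mathsf T(c)\Sigma\|_{\rm F}=o(\sqrt N)$. Together, these estimates show that $\ell_N-\Delta_N^{\le2}\to0$ in $L^2(P_N)$.

By (A) and (B), $\Delta_N^{\le2}$ and $\Delta_N-\Delta_N^{\le2}$ are jointly asymptotically normal and independent. Le Cam's lemmas show that $P'_N$ is contiguous to $P_N$ and that, under $P'_N$,

$$\log\frac{dQ_N}{dP'_N}\Longrightarrow N\big(-\tfrac12\|\zeta\|_*^2,\ \|\zeta\|_*^2\big).$$

The Neyman–Pearson lemma, applied to $P'_N$ against $Q_N$, gives the bound in (b). ∎

## 5. Summary

Surrogates that are exactly exchangeable with the whole raw record are trivial for the general Gaussian hypothesis. Trimming the record and applying the filter (3) removes this obstruction. The zero-flip algorithm then gives exact confidence levels for every spectrum and every statistic. It detects all ergodic non-Gaussian processes with finite variance and no spectral lines, and it attains the optimal local power in the setting of Theorem 3.

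Three limitations remain. First, the test does not cover an unknown nonlinear measurement function (NH2 of [1]). Second, linear processes with non-Gaussian innovations belong to the alternative, so a rejection alone does not establish nonlinear dynamics. Third, the power results are asymptotic and do not determine the best $\rho$ and $\tau$ for a short record. Theorem 1 holds whichever admissible values are chosen in advance.
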